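# Nash equilibrium payoffs for games with coupled BSDE payoffs: a short proof by finite certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lin's existence and characterization theorems for Nash equilibrium payoffs in stochastic differential games whose payoffs solve coupled BSDEs with jumps. Each zero-sum value is approximated by a maximum of finitely many smooth functions, each labelled with one action. Playing the label of the largest function is nearly optimal from every stopping time, and the theorems follow quickly. No dynamic programming principle is used, and the coefficients need not be bounded. We also show by examples that the original monotonicity hypothesis needs a correction, and that our thresholds for it are sharp.

## 1. The result

### 1.1 The game

The setting is that of Lin [1]. Let $B$ be a $d$-dimensional Brownian motion and $N$ an independent Poisson process of intensity $\lambda>0$. The filtration is the usual augmentation of the one generated by $B$, $N$ and an independent initial $\sigma$-field. Players 1 and 2 use predictable controls $u,v$ with values in compact metric spaces $U,V$. Controls are identified $ds\,d\mathbb P$-a.e.

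Given $(t,x)\in[0,T]\times\mathbb R^n$, solve on $[t,T]$
$$dX_s=b(s,X_s,u_s,v_s)\,ds+\sigma(s,X_s,u_s,v_s)\,dB_s,\qquad X_t=x,\tag{1}$$
and, for $i=1,2$,
$$-d\tilde Y^i_s=f_i(s,X_s,\tilde Y^i_s,\tilde Y^{3-i}_s+\tilde H^{3-i}_s,\tilde Z^i_s,u_s,v_s)\,ds-\tilde Z^i_s\,dB_s-\tilde H^i_s\,dN_s,\qquad \tilde Y^i_T=\Phi_i(X_T).\tag{2}$$
Player $i$ maximizes $J_i(t,x;u,v)=\tilde Y^i_t$. Here $f_i(s,x,y,\hat y,z,u,v)$ is Lin's $\tilde f_i$, with the player's own component $y$ written first.

Let $Q=[0,T]\times\mathbb R^n\times\{1,2\}$. For $\xi=(s,x,i)\in Q$, put $\hat\xi=(s,x,3-i)$ and
$$G^{u,v}(\xi,y,\hat y,p,A)=\tfrac12\operatorname{tr}(\sigma\sigma^\top A)+b\cdot p+f_i(s,x,y,\hat y,\sigma^\top p,u,v).$$
As in [1], we assume the following.

* **(A1)** $b,\sigma,f_i,\Phi_i$ are continuous, and Lipschitz in $(x,y,\hat y,z)$ uniformly in $(s,u,v)$.
* **(A2)** The Isaacs conditions hold: $\max_u\min_vG^{u,v}=\min_v\max_uG^{u,v}$ and $\max_v\min_uG^{u,v}=\min_u\max_vG^{u,v}$.

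Let $K$ be the infimum of all difference quotients of $f_1$ and $f_2$ in the variable $\hat y$. The system is *decoupled* if neither $f_i$ depends on $\hat y$.

A *strategy* of player 1 (nonanticipative, with delay) is a measurable map $\alpha$ from controls $v$ to controls $u$ with two properties.

* **(N1)** If $v=v'$ up to a stopping time $\tau$, then $\alpha(v)=\alpha(v')$ up to $\tau$.
* **(N2)** For each $v$ there are stopping times $t=S_0(v)\le S_1(v)\le\dots\le T$, a.s. eventually equal to $T$, with this property. If $v'=v$ up to $S_{k-1}(v)$ on an event $F\in\mathcal F_t$, then on $F$ we have $S_l(v')=S_l(v)$ for $l\le k$, and $\alpha(v')=\alpha(v)$ up to $S_k(v)$.

Strategies $\beta$ of player 2 are defined symmetrically. Each pair $(\alpha,\beta)$ has a unique *outcome* $(u,v)$ with $u=\alpha(v)$ and $v=\beta(u)$; a proof is in the Appendix. This defines $J_i(t,x;\alpha,\beta)$.

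The pair $(\alpha,\beta)$ is an *$\varepsilon$-equilibrium* if, for all $\alpha',\beta'$, a.s.
$$J_1(\alpha',\beta)\le J_1(\alpha,\beta)+\varepsilon,\qquad J_2(\alpha,\beta')\le J_2(\alpha,\beta)+\varepsilon .$$
A vector $e\in\mathbb R^2$ is a *Nash equilibrium payoff* at $(t,x)$ if for every $\varepsilon>0$ some $\varepsilon$-equilibrium satisfies $|\mathbb EJ_j-e_j|\le\varepsilon$ for $j=1,2$.

The security levels of the two players are
$$W^1(s,x,i)=\operatorname*{ess\,sup}_\alpha\operatorname*{ess\,inf}_\beta J_i(s,x;\alpha,\beta),\qquad W^2(s,x,i)=\operatorname*{ess\,sup}_\beta\operatorname*{ess\,inf}_\alpha J_i(s,x;\alpha,\beta).$$
In the notation of [1], $W^j(\cdot,\cdot,i)=W_{n_j(i)}$. Let $I^j$ be the $\{1,2\}$-valued process that starts from $j$ at time $t$ and flips at each jump of $N$. Put
$$\xi^j_s=(s,X_s,I^j_s),\qquad Y^j_s=\tilde Y_s^{I^j_s}.$$
Call $e$ *individually rational* at $(t,x)$ if for every $\varepsilon>0$ there are controls such that, for $j=1,2$, we have $|\mathbb EJ_j-e_j|\le\varepsilon$ and
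$$\mathbb P\big(Y^j_s\ge W^j(\xi^j_s)-\varepsilon\ \big|\ \mathcal F_t\big)\ge1-\varepsilon\quad\text{a.s., for every }s\in[t,T].\tag{3}$$

**Theorem.** *Assume (A1), (A2) and $K\ge0$. Then $W^1,W^2$ are deterministic and continuous, and at every $(t,x)$:*

* **(a)** *every individually rational $e$ is a Nash equilibrium payoff;*
* **(b)** *a Nash equilibrium payoff exists;*
* **(c)** *if $K>0$, or if the system is decoupled, every Nash equilibrium payoff is individually rational.*

### 1.2 Relation to the statement in [1]

Parts (a) and (c) are Theorem 5.7 of [1], and (b) is Theorem 5.10. All our remarks on [1] concern its arXiv version. There the coefficients are assumed bounded, and hypothesis (H5)(ii) reads
$$f_i(\dots,\hat y,\dots)-f_i(\dots,\hat y',\dots)\ge K_0(\hat y-\hat y'),$$
with $K_0>-1$ and $\lambda$ chosen so that $K_0>\lambda-1$. This can be read in two ways.

Read literally, for all pairs $\hat y,\hat y'$, it makes $f_i$ affine in $\hat y$ with slope $K_0$. Boundedness then forces the system to be decoupled, and our Theorem contains both of Lin's theorems.

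The proofs in [1] use it as the bound $K\ge K_0$ on difference quotients. For $K_0>0$ our Theorem again contains both theorems. For $K_0\le 0$ **the original statements are not true in general**. Section 6 shows, with bounded coefficients, that (c) can fail when $K=0$, and that (a) and (b) can fail when $K<0$, however close to zero. So we prove each of the three assertions for exactly those $K_0$ for which it holds. The discrepancy comes from the change of measure in [1], which uses the jump factor $1+c-\lambda$ where $c/\lambda$ is needed; see (6) below.

### 1.3 Previous work and what is new

Buckdahn, Cardaliaguet and Rainer [2] proved existence and the characterization for expected terminal payoffs. Lin extended them to decoupled BSDEs [3] and then to the present model [1]. These proofs rest on dynamic programming for the zero-sum games. The proof in [1], the only one I know for this model, uses:

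* an invariance argument showing that the values are deterministic;
* dynamic programming at deterministic times, time regularity, and then dynamic programming at stopping times;
* a derivation of the Isaacs system from these, and a uniqueness theorem whose proof is omitted;
* separate constructions of the punishments and of the equilibrium controls.

Later work on the zero-sum system [4] also goes through dynamic programming at stopping times.

We replace this entire list by Lemma 2 and Proposition 3. The new ingredient is the class of finite *certificates* of Section 3. It makes the Perron argument deterministic and needs no measurable selection. One kind of feedback then serves as equilibrium play, as punishment and as profitable deviation. The proof without boundedness and the counterexamples are also new relative to [1].

Several ideas are borrowed. The bump argument is Ishii's [5]. Sîrbu [6] used Perron's method in place of dynamic programming to obtain grid feedbacks for zero-sum games with expected terminal payoff; his semisolutions are defined by an asymptotic submartingale property. Ancona and Bressan [7] built feedbacks from piecewise quadratic approximations of the value in deterministic control. The reduction (4) is from [8], the linearization is standard (see [9]), and the use of threats follows [2].

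Besides Itô calculus and standard SDE estimates, we use two published results. The first is that Lipschitz systems of BSDEs such as (2) have a unique square-integrable solution [10]. The second concerns arbitrary semicontinuous functions.

**Theorem on sums** ([11, Theorem 3.2]). *Let $\mathcal O\subset\mathbb R^k$ be locally compact. Let $g$ be upper and $g'$ lower semicontinuous on $\mathcal O$, and let $\Psi$ be $C^2$ near $\mathcal O\times\mathcal O$. Suppose $g(z)-g'(z')-\Psi(z,z')$ has a local maximum at $(z,z')$. Then for each $\epsilon>0$ there are symmetric matrices $P,P'$ with*
$$(D_z\Psi,P)\in\bar J^{2,+}_{\mathcal O}g(z),\quad(-D_{z'}\Psi,P')\in\bar J^{2,-}_{\mathcal O}g'(z'),\quad \operatorname{diag}(P,-P')\le D^2\Psi+\epsilon\,\mathrm{Id}.$$

**Conventions.** We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\mathbb E_\theta=\mathbb E[\,\cdot\mid\mathcal F_\theta]$ and $\|\cdot\|_\theta=(\mathbb E_\theta|\cdot|^2)^{1/2}$. Stopping times take values in $[t,T]$, and $t<T$, since the case $t=T$ is trivial. Constants $C$ depend only on the data. Sections 2–5 assume $K\ge0$.

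## 2. Linearization

Fix controls and an initial value of $I$, and drop the superscript $j$. Put $Z_s=\tilde Z_s^{I_{s-}}$ and $\hat Y_s=\tilde Y_{s-}^{3-I_{s-}}+\tilde H_s^{3-I_{s-}}$. Between jumps of $N$, the process $Y$ follows one of the equations (2). At a jump it moves to $\hat Y$. Hence
$$dY_s=-f_{I_s}(s,X_s,Y_s,\hat Y_s,Z_s,u_s,v_s)\,ds+Z_s\,dB_s+(\hat Y_s-Y_{s-})\,dN_s,\tag{4}$$
and $Y_T=\Phi_{I_T}(X_T)$.

**Lemma 1.** *Let $\theta\le\tau$ be stopping times. Suppose that on $[\theta,\tau]$ a square-integrable triple $(Y',\hat Y',Z')$ satisfies (4), with the same $X,I,u,v$ and an extra term $r_s\,ds$ on the right, where $r\in L^2(ds\,d\mathbb P)$. Then*
$$Y_\theta-Y'_\theta=\mathbb E_\theta\Big[\Gamma_\tau(Y_\tau-Y'_\tau)+\int_\theta^\tau\Gamma_sr_s\,ds\Big],\tag{5}$$
*with a nonnegative weight of the form*
$$\Gamma_s=\exp\Big(\int_\theta^s\big(\nu+\lambda-\tfrac12|\mu|^2\big)\,ds'+\int_\theta^s\mu\,dB\Big)\prod_{\theta<s'\le s,\ \Delta N_{s'}=1}\frac{c_{s'}}\lambda .\tag{6}$$
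*Here $\nu,\mu,c$ are predictable and bounded by $C$, with $c\ge K$, and $c=0$ in the decoupled case. Every such weight satisfies*
$$\|\sup\Gamma\|_\theta\le C,\qquad \mathbb E_\theta[\Gamma_\tau^{-1};N_\tau=N_\theta]\le C,\qquad \mathbb E_\theta[\Gamma_\tau^{-1}]\le C\ \text{ if }K>0.\tag{7}$$

*Proof.* The exponential factor in (6) and its inverse have suprema with bounded conditional moments of all orders. The variable $C^{N_T-N_\theta}$ also has such moments. So (7) follows from Cauchy–Schwarz.

Put $(y,\hat y,z)=(Y-Y',\hat Y-\hat Y',Z-Z')$. Changing one argument at a time, write the difference of the drivers as $\nu y+c\hat y+\mu\cdot z$. Use left limits to make the coefficients predictable, and set $c=K$ where $\hat y=0$. Since $d\Gamma=\Gamma_-[(\nu+\lambda)ds+\mu\,dB+(c/\lambda-1)dN]$, the product rule gives
$$d(\Gamma y)=-\Gamma r\,ds+\Gamma(z+y\mu)\,dB+\Gamma_-\big(\tfrac c\lambda\hat y-y_-\big)(dN-\lambda\,ds).$$
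The local martingale $\Gamma y+\int\Gamma r\,ds$ is dominated by the integrable variable $\sup\Gamma\cdot(\sup|y|+\int|r|\,ds)$. It is therefore a martingale, which gives (5). ∎

We use the lemma in two ways. First, if two pairs of controls agree up to $\theta$, their payoff processes satisfy
$$Y'_t-Y_t=\mathbb E_t[\Gamma_\theta(Y'_\theta-Y_\theta)],\tag{8}$$
with a weight started at $t$.

Second, let $\mathcal D$ be the set of smooth $\varphi:Q\to\mathbb R$ for which $(|\varphi|+|\partial_s\varphi|)/\langle x\rangle$, $|D\varphi|$ and $\langle x\rangle|D^2\varphi|$ are bounded, where $D=D_x$. By Itô's formula, the lemma applies to $Y'_s=\varphi(\xi_s)$ with $r_s=\mathcal L^{u_s,v_s}\varphi(\xi_s)$, where
$$\mathcal L^{u,v}\varphi(\xi)=\partial_s\varphi(\xi)+G^{u,v}\big(\xi,\varphi(\xi),\varphi(\hat\xi),D\varphi(\xi),D^2\varphi(\xi)\big).$$
This function is continuous in $(\xi,u,v)$ and has linear growth in $x$.

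We also record the standard estimates, for $p\ge2$ and $h\le T$:
$$\mathbb E_\theta\sup_{s\ge\theta}\langle X_s\rangle^p\le C_p\langle X_\theta\rangle^p,\qquad \Big\|\sup_{\theta\le s\le(\theta+h)\wedge T}|\xi_s-\xi_\theta|\Big\|_\theta\le C\sqrt h\,\langle X_\theta\rangle.\tag{9}$$
The second uses that $N$ jumps within time $h$ with probability at most $\lambda h$. Taking $\varphi=0$ in Lemma 1 gives $|Y_s|\le C\langle X_s\rangle$.

## 3. Certificates

In Sections 3 and 4, player 1 maximizes $Y$ and player 2 minimizes it.

**Definition.** A *lower certificate* is a finite list of pairs $(\varphi_l,a_l)\in\mathcal D\times U$ such that $w=\max_l\varphi_l$ satisfies $w(T,x,i)\le\Phi_i(x)$ and
$$\min_{v\in V}\mathcal L^{a_l,v}\varphi_l\ge0\quad\text{on }\{\varphi_l=w\},\ \text{ for each }l.$$
An *upper certificate* is defined symmetrically: $a_l\in V$, $w=\min_l\varphi_l$, $w(T,x,i)\ge\Phi_i(x)$, and $\max_u\mathcal L^{u,a_l}\varphi_l\le0$ on $\{\varphi_l=w\}$.

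We denote a certificate by its function $w$. The *active index* at $\xi$ is the first $l$ with $\varphi_l(\xi)=w(\xi)$.

Take a grid $t_k=t+kh$ with $h=(T-t)/m$. Let $\theta^*$ be the first grid time strictly after $\theta$, with $T^*=T$. A control *follows $w$ after $\theta$* if, on each interval $(t_k,t_{k+1}]$ with $t_k>\theta$, it equals $a_l$, where $l$ is the active index at $\xi_{t_k}$.

**Lemma 2.** *Let $w$ be a lower certificate and $\eta>0$. Put $\Delta_s=w(\xi_s)-Y_s$. For all sufficiently fine grids, all controls and all stopping times $\theta$:*

1. $\Delta_\theta\le\eta\langle X_\theta\rangle^2+C\|\Delta_{\theta^*}^+\|_\theta$, *with $C$ independent of $w$;*
2. $\Delta_\theta\le\eta\langle X_\theta\rangle^2$ *if $u$ follows $w$ after $\theta$.*

*The symmetric statements hold for upper certificates.*

*Proof.* Let $l$ be the active index at $\xi_\theta$. Apply Lemma 1 to $\varphi_l$ on $[\theta,\theta^*]$. Since $\varphi_l\le w$, with equality at $\xi_\theta$,
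$$\Delta_\theta\le\mathbb E_\theta[\Gamma_{\theta^*}\Delta_{\theta^*}]+R_\theta,\qquad R_\theta=-\mathbb E_\theta\int_\theta^{\theta^*}\Gamma_s\,\mathcal L^{u_s,v_s}\varphi_l(\xi_s)\,ds.\tag{10}$$
By (7) and (9), $R_\theta\le C_wh\langle X_\theta\rangle$. This proves part 1.

The finitely many functions $g_l=\min_v\mathcal L^{a_l,v}\varphi_l$ are continuous with linear growth. So for each $\delta>0$ there is $M$ such that
$$|g_l(\xi')-g_l(\xi)|\le\delta\langle x\rangle^2+M|\xi'-\xi|\qquad\text{for all }l,\xi,\xi'.$$
Indeed, linear growth gives this when $|x|$ is large or $|\xi'-\xi|$ is bounded away from zero. Uniform continuity on compact sets gives the remaining case.

For the active index, $g_l(\xi_\theta)\ge0$. So if $u=a_l$ on $(\theta,\theta^*]$, then (7) and (9) give the better bound
$$R_\theta\le Ch\,(\delta+M\sqrt h)\langle X_\theta\rangle^2.\tag{11}$$

For part 2, iterate (10) along $\theta_0=\theta$, $\theta_{k+1}=\theta_k^*$. We have $\theta_m=T$ and $\Delta_T\le0$. The bound (11) applies at each $\theta_k$ with $k\ge1$. The product of the successive weights is again of the form (6). Hence
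$$\Delta_\theta\le R_\theta+\sum_{k=1}^{m-1}\mathbb E_\theta[\Gamma_{\theta_k}R_{\theta_k}]\le\big(C_wh+C\delta+CM\sqrt h\big)\langle X_\theta\rangle^2 .$$
Choose $\delta$ small, and then $h$ small. ∎

**Switching strategies.** The only strategies we need have this form: play a given control up to $\theta^*$, and follow a certificate after $\theta$. Here $\theta$ is either a fixed stopping time or the first time that the opponent's control $v'$ departs from a given control $v$:
$$\theta(v')=\inf\Big\{s\ge t:\int_t^s\mathbf 1_{\{v'_r\ne v_r\}}\,dr>0\Big\}\wedge T.$$
The response to $v'$ is obtained by solving (1) on one grid interval after another.

To check (N1) and (N2), suppose $v'=v''$ up to $\tau$. By induction on $k$ and pathwise uniqueness, on $\{t_k\le\tau\}$ the two plays have the same $\xi_{t_k}$ and the same $\mathbf 1_{\{\theta<t_k\}}$. So the responses agree up to $\tau^*$. This gives (N1). It also gives (N2) with $S_k=t_{k\wedge m}$, on taking $\tau=S_{k-1}$ on $F$ and $\tau=t$ elsewhere. The map is Borel for convergence in measure, being a finite composition of SDE solution maps and Borel operations.

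## 4. Lower and upper certificates meet

**Proposition 3.** *There is a continuous function $W$ on $Q$, of linear growth, such that for every $\eta>0$ some lower certificate $w$ and upper certificate $\bar w$ satisfy*
$$W-\eta\langle x\rangle^2\le w\le W\le\bar w\le W+\eta\langle x\rangle^2 .$$

*Proof.* Let $\underline W$ be the supremum of all lower certificates and $\overline W$ the infimum of all upper ones. They are lower and upper semicontinuous, respectively.

**Step 1: elementary properties.** Let $\phi\in\mathcal D$ be independent of $s$, with $\phi\le\Phi$, and put
$$\varphi=\phi-(e^{\gamma(T-s)}-1)\langle x\rangle .$$
Then $\mathcal L^{u,v}\varphi\ge(\gamma-C_\phi)e^{\gamma(T-s)}\langle x\rangle$. So for large $\gamma$, the function $\varphi$ with any label is a lower certificate. Fix one of these and call it $\varphi_0$.

The function $\Phi$ is the pointwise supremum of such $\phi$: add smooth bumps to $-M\langle x\rangle$, with $M$ large. The same argument applies from above, so $\underline W=\overline W=\Phi$ at time $T$.

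From any initial point with $t<T$, let the two players follow a lower and an upper certificate after $t$. Lemma 2(2), with $\eta\to0$, shows that the lower one does not exceed the upper one at that point. Thus $\underline W\le\overline W$, and both have linear growth.

Concatenating two lower certificates gives a lower certificate. A finite subcover argument therefore shows:

(★) *If $\psi$ is continuous and $\psi<\underline W$ on a compact set $Q_0$, then some lower certificate $w\ge\varphi_0$ satisfies $w>\psi$ on $Q_0$.*

**Step 2: viscosity inequalities.** Write $G=\max_u\min_vG^{u,v}=\min_v\max_uG^{u,v}$ and $\mathcal O=[0,T)\times\mathbb R^n$. Let $\phi(s,x)$ be a quadratic polynomial such that $\underline W(\cdot,\cdot,i)-\phi$ has a strict local minimum on $\mathcal O$, equal to $0$, at $(s_0,x_0)$. With $\xi_0=(s_0,x_0,i)$, we claim that at this point
$$\partial_s\phi+G\big(\xi_0,\underline W(\xi_0),\underline W(\hat\xi_0),D\phi,D^2\phi\big)\le0.\tag{12}$$

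Suppose not. Then there are $a\in U$ and $\hat y_0<\underline W(\hat\xi_0)$ with
$$\partial_s\phi+\min_vG^{a,v}(\xi_0,\phi,\hat y_0,D\phi,D^2\phi)>0 .$$
Take $\psi\in\mathcal D$ equal to $\phi$ near $\xi_0$, to $\hat y_0$ near $\hat\xi_0$, and to $\varphi_0-1$ outside a compact set $Q_0$. Gluing with cutoffs of small support ensures that $\psi<\underline W$ on $Q\setminus\{\xi_0\}$.

By continuity, $\xi_0$ has an open neighbourhood $O\subset\{s<T\}$ on which $\min_v\mathcal L^{a,v}(\psi+\delta)>0$ for all small $\delta>0$. Apply (★) on $Q_0\setminus O$. It gives a lower certificate $w$ with $w>\psi+\delta$ on all of $Q\setminus O$, for small $\delta$.

Append $(\psi+\delta,a)$ to its list. The new function can be maximal only inside $O$, and the sets where the old ones are maximal can only shrink. So the longer list is a lower certificate. It exceeds $\underline W$ at $\xi_0$, a contradiction. This proves (12).

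Lowering the Hessian by a small multiple of the identity extends (12) to all subjets. It then extends to $\bar J^{2,-}_{\mathcal O}$, because $\underline W$ is lower semicontinuous and $G$ is continuous and nondecreasing in $\hat y$. Symmetrically, using $G=\min_v\max_uG^{u,v}$, the function $\overline W$ satisfies the reverse inequality on $\bar J^{2,+}_{\mathcal O}$.

**Step 3: $\overline W=\underline W$.** Suppose not, and let $\gamma>0$. By linear growth and semicontinuity, there is $\kappa>0$ such that $\chi=\kappa e^{-\gamma s}\langle x\rangle^2$ satisfies
$$\max_Q\,(\overline W-\underline W-\chi)=0 .$$
Fix an index $i$ at which this maximum is attained. For $0<\delta\le\epsilon\le1$, maximize
$$\overline W(\xi)-\underline W(\xi')-\chi(s,x)-\frac{|x-x'|^2}{2\epsilon}-\frac{|s-s'|^2}{2\delta}$$
over $\xi=(s,x,i)$ and $\xi'=(s',x',i)$. The maximum is nonnegative. By linear growth it is attained in a compact set independent of $\epsilon,\delta$, so both penalty terms are bounded.

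At a maximum point, put
$$y=\overline W(\xi),\quad\hat y=\overline W(\hat\xi),\quad y'=\underline W(\xi'),\quad\hat y'=\underline W(\hat\xi'),\quad p=(x-x')/\epsilon .$$
Write $b,\sigma$ for the coefficients at $(s,x,u,v)$, and $b',\sigma'$ for those at $(s',x',u,v)$. For fixed $\epsilon$, the vector $(x',y',\hat y',\sigma'^\top p)$ stays in a bounded set independent of $\delta$. Choose $\delta=\delta(\epsilon)$ so small that, on this set, replacing $s'$ by $s$ changes $b$, $\sigma$ and $f_i$ by at most $\epsilon$.

Let $\epsilon\to0$ along a sequence for which $\xi$ and $\xi'$ converge, necessarily to the same point $\xi_0$. Let $\chi_0>0$ be the value of $\chi$ there. Semicontinuity and the nonnegativity of the maximum give
$$y-y'\to(\overline W-\underline W)(\xi_0)=\chi_0,\qquad \frac{|x-x'|^2}\epsilon\to0,\qquad\limsup(\hat y-\hat y')\le\chi_0 .\tag{13}$$
Since $\overline W=\underline W$ at time $T$, eventually $s,s'<T$. Also $|b-b'|+|\sigma-\sigma'|\le C(|x-x'|+\epsilon)$, so uniformly in $u,v$,
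$$|\sigma-\sigma'|^2/\epsilon+|p|\,(|b-b'|+|\sigma-\sigma'|)\to0.\tag{14}$$

Apply the theorem on sums, and let $A,A'$ be the spatial blocks of $P,P'$. Testing its matrix inequality on the columns of $\sigma$ and $\sigma'$, with zero time components, gives
$$\operatorname{tr}(\sigma\sigma^\top A)-\operatorname{tr}(\sigma'\sigma'^\top A')\le|\sigma-\sigma'|^2/\epsilon+\operatorname{tr}(\sigma\sigma^\top D^2\chi)+o(1).$$
Moreover $|\sigma|^2|D^2\chi|+(|b|+|\sigma|)|D\chi|\le C\chi$.

Subtract the two inequalities of Step 2. The terms $(s-s')/\delta$ cancel. Using (14), (A1) and $K\ge0$, we obtain
$$\begin{aligned}\gamma\chi(s,x)&\le\max_{u,v}\big[G^{u,v}(\xi,y,\hat y,p+D\chi,A)-G^{u,v}(\xi',y',\hat y',p,A')\big]\\&\le C\big(\chi(s,x)+|y-y'|+(\hat y-\hat y')^+\big)+o(1),\end{aligned}$$
with $C$ independent of $\gamma$ and $\kappa$. By (13), $\gamma\le3C$. Since $\gamma$ was arbitrary, this is a contradiction.

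**Step 4: conclusion.** The function $W=\underline W=\overline W$ is continuous. Outside a compact set, $W-\eta\langle x\rangle^2\le\varphi_0$. Applying (★) on that compact set gives $w$. The construction of $\bar w$ is symmetric. ∎

## 5. Proof of the Theorem

Call the game of Sections 3 and 4 *game 1*. By the second Isaacs condition, the same results hold for *game 2*, in which player 2 maximizes and player 1 minimizes.

Given $\eta>0$, take the certificates of Proposition 3 for both games. Take a grid on which Lemma 2 holds for all four. Say that player $j$ *secures* when following the lower certificate of game $j$. Say that the opponent *punishes* $j$ when following the upper certificate of game $j$. By Lemma 2(2), the function $W$ of game $j$ satisfies
$$Y_\theta\ge W(\xi_\theta)-2\eta\langle X_\theta\rangle^2\quad\text{if $j$ secures after }\theta,\tag{15}$$
$$Y_\theta\le W(\xi_\theta)+2\eta\langle X_\theta\rangle^2\quad\text{if $j$ is punished after }\theta.\tag{16}$$
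Each bound holds whatever the other player does.

Take $\theta=t$, with either initial value of $I$, and let $\eta\to0$. This gives $W^j=W$. So $W^j$ is deterministic and continuous.

From now on game $j$ is run with the state $\xi^j$, and $C$ may depend on the fixed initial point $x$. When we treat $j=1$, we drop the superscript.

### Proof of (a)

Let $e$ be individually rational. Fix $\eta$, and with it the grid of $m$ steps. Take controls $(u,v)$ as in the definition, with $\varepsilon\le\eta$, and put
$$\Sigma=\max_{1\le k\le m}\big(W(\xi_{t_k})-Y_{t_k}\big)^+ .$$
Since $|W(\xi_s)-Y_s|\le C\langle X_s\rangle$, condition (3) and Cauchy–Schwarz give $\mathbb E_t\Sigma^2\le m(\varepsilon^2+C\sqrt\varepsilon)$. Choose $\varepsilon$ so that this bound is at most $\eta^2$. By Lemma 2(1), every stopping time $\theta$ satisfies
$$W(\xi_\theta)-Y_\theta\le2\eta\langle X_\theta\rangle^2+C\|\Sigma\|_\theta.\tag{17}$$

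Let $\beta$ play $v$, and punish player 1 after the first departure from $u$. Define $\alpha$ symmetrically. The outcome of $(\alpha,\beta)$ is $(u,v)$.

Any deviation by player 1 has an outcome $(u',\beta(u'))$, with payoff process $Y'$. This outcome agrees with $(u,v)$ up to the departure time $\theta$. By (8), (16) and (17),
$$Y'_t-Y_t\le\mathbb E_t\big[\Gamma_\theta\big(4\eta\langle X_\theta\rangle^2+C\|\Sigma\|_\theta\big)\big]\le C\eta .$$
The same holds for player 2. So $(\alpha,\beta)$ is a $C\eta$-equilibrium, and $|\mathbb EJ_j-e_j|\le\eta$. As $\eta$ is arbitrary, $e$ is a Nash equilibrium payoff. ∎

### Proof of (b)

Let both players secure after $t$. Then (15) holds for both players at every time $s$. By Markov's inequality, the event in (3) fails with conditional probability at most $C\eta/\varepsilon$. So for each $\varepsilon$, condition (3) holds once $\eta$ is small.

The expected payoffs are bounded. Any accumulation point of them as $\varepsilon\to0$ is individually rational, and (a) applies. ∎

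### Proof of (c)

Let $e$ be a Nash equilibrium payoff, and let $0<\eta\le\varepsilon$. Take an $\eta$-equilibrium $(\alpha,\beta)$ with $|\mathbb EJ_j-e_j|\le\eta$, and let $(u,v)$ be its outcome. Fix $s$ and put
$$F=\{Y_s<W(\xi_s)-\varepsilon\}.$$
Let $\theta=s$ on $F$ and $\theta=T$ elsewhere.

Let player 1 deviate by playing $u$ and securing after $\theta$. By (N1), the new outcome agrees with $(u,v)$ up to $\theta$. Off $F$ we have $Y'_\theta=Y_\theta$. On $F$, (15) gives $Y'_\theta-Y_\theta\ge\varepsilon-2\eta\langle X_s\rangle^2$. By (8),
$$\eta\ge Y'_t-Y_t\ge\varepsilon\,\mathbb E_t[\Gamma_s;F]-C\eta .\tag{18}$$
The same argument applies to player 2.

*The case $K>0$.* By Cauchy–Schwarz, (7) and (18),
$$\mathbb P(F\mid\mathcal F_t)^2\le\mathbb E_t[\Gamma_s;F]\ \mathbb E_t[\Gamma_s^{-1}]\le C\eta/\varepsilon .$$
The constant does not depend on $s$, so $(u,v)$ satisfies (3) for small $\eta$.

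*The decoupled case.* The middle bound in (7) gives the same estimate for $F\cap\{N_s=N_t\}$. Let $\tau$ be the first jump time of $N$ after $t$, capped at $T$. Modify $(u,v)$ by letting both players secure after $\tau$, and call the new payoff process $Y''$.

Apply Lemma 1 on $[s\wedge\tau,\tau]$. On $\{s<\tau<T\}$ the weight $\Gamma_\tau$ vanishes, because $c=0$. On $\{\tau=T\}$ the terminal values agree. Hence $Y''_s=Y_s$ on $\{s<\tau\}$, where the states also agree. In particular, the payoffs at time $t$ are unchanged.

On $\{s\ge\tau\}$, use (15) with $\theta=s\vee\tau$. Altogether, for the modified controls the event in (3) fails with conditional probability at most $C\sqrt{\eta/\varepsilon}+C\eta/\varepsilon$. This is at most $\varepsilon$ for small $\eta$. ∎

**Remark.** If the $f_i$ and $\Phi_i$ are bounded, then $Y$ and $\hat Y$ are bounded by a constant $R$. Only difference quotients with $y,\hat y,\hat y'\in[-R,R]$ then enter (8). So (c) holds as soon as these are bounded below by a positive constant. This covers bounded couplings such as $\arctan\hat y$.

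## 6. The conditions on $K$ are sharp

This section is not needed for the Theorem. Both examples have bounded coefficients, satisfy (A1) and (A2), and work for every $\lambda>0$. We start at $(t,x)=(0,0)$, with $N_0=0$.

If $-dy=g\,ds-z\,dB-H\,dN$, the computation in Lemma 1 gives, for $s\le s'$,
$$y_s=\mathbb E_s\Big[\Lambda_{s,s'}\,y_{s'}+\int_s^{s'}\Lambda_{s,r}\,g_r\,dr\Big],\qquad\Lambda_{s,r}=e^{\lambda(r-s)}\mathbf 1_{\{N_r=N_s\}},\tag{19}$$
and $\mathbb E_s\Lambda_{s,r}=1$. The predictable process $\hat y=y_-+H$ equals $y$ at jump times. So a bound that holds for $y$ at all jump times holds for $\hat y$ $ds\,d\mathbb P$-a.e.

### Example A: (c) can fail when $K=0$

Take $T=1$, $b=\sigma=\Phi_i=0$, $U=[0,1]$, $V$ a single point, and
$$f_1=u,\qquad f_2=u+\min(\hat y^+,1).$$
Put $w_1(s)=1-s$ and $w_2(s)=(1-s)+(1-s)^2/2$. Applying (19) first to $\tilde Y^1$ and then to $\tilde Y^2$ gives
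$$\tfrac32\ \ge\ w_i(s)-\tilde Y^i_s\ \ge\ \mathbb E_s\int_s^1\Lambda_{s,r}(1-u_r)\,dr .\tag{20}$$
For $u\equiv1$ we have $\tilde Y^i=w_i$. Thus $W^1(s,x,i)=w_i(s)$.

The control $u_s=\mathbf 1_{\{N_{s-}=0\}}$ gives $\tilde Y^1_s=\tilde Y^2_s=(1-s)\mathbf 1_{\{N_s=0\}}$. It is optimal for player 1, and player 2 has no choice. So $(1,1)$ is a Nash equilibrium payoff.

Now suppose $u^\varepsilon$ satisfies (3) for $j=1$. Take expectations in (20) with $i=I^1_s$, and integrate in $s$:
$$\mathbb E\int_0^1\Big(\int_0^r\Lambda_{s,r}\,ds\Big)(1-u^\varepsilon_r)\,dr\le\tfrac52\varepsilon .$$
The inner integral is positive a.e., so $u^\varepsilon\to1$ in measure. By Lemma 1, $\mathbb EJ_2(u^\varepsilon)\to w_2(0)=3/2$. Hence $(1,1)$ is not individually rational.

### Example B: (a) and (b) can fail when $K<0$

Take $T=3$, $n=d=1$, $U=V=[0,1]$, $\Phi_i=0$ and $0<\kappa<1/2$. Let $\pi_k$ be the tent-shaped probability density on $[k-1,k]$, for $k=1,2,3$. Let $dX=\pi_2(s)\,dB$. Let $g(x)$ be the multiple of $\min(x^+,1)$ with $\mathbb Eg(X_2)=1$. Put
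$$f_1=-f_2=\pi_3(s)\big(u\,g(x)-v\,g(-x)\big)-\kappa\,\pi_1(s)\min(|\hat y|,1).$$
Then $K=-2\kappa$, and (A2) holds because $u$ and $v$ appear in separate terms. By uniqueness in (2), $\tilde Y^1=-\tilde Y^2=:y$.

By (19), $y_1=\mathsf p-\mathsf q$, where
$$\mathsf p=\mathbb E_1\int_2^3\Lambda_{1,r}\pi_3(r)u_r\,g(X_2)\,dr,\qquad \mathsf q=\mathbb E_1\int_2^3\Lambda_{1,r}\pi_3(r)v_r\,g(-X_2)\,dr .$$
Both lie in $[0,1]$.

Consider any pair of strategies and its outcome. Player 1 can turn $\mathsf p$ into any $[0,1]$-valued $\mathcal F_1$-measurable variable, by setting $u$ equal to that variable on $(2,3]\times\{X_2>0\}$ and changing nothing else. This leaves $\mathsf q$ unchanged: apply (N1) with the stopping time equal to $2$ on $\{X_2>0\}$ and to $3$ elsewhere. Likewise, player 2 can choose $\mathsf q$ without changing $\mathsf p$.

*There is no Nash equilibrium payoff.* Choosing $\mathsf p=\mathsf q$ makes $y=0$ on $[0,1]$. So every $\varepsilon$-equilibrium has $J_1\ge-\varepsilon$.

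Let $y'$ and $y''$ result from the deviations $\mathsf q'=1$ and $\mathsf q''=\mathbf 1_{\{N_1=0\}}$ of player 2. By (19), $y''_s-y'_s\ge1-\kappa$ on $\{N_s\ge1\}$ for $s\le1$. So $\hat y''-\hat y'\ge1-\kappa$ a.e. on $[0,1]$, and therefore
$$\min(|\hat y'|,1)+\min(|\hat y''|,1)\ge1-\kappa .$$
Also $y'_1,y''_1\le0$ on $\{N_1=0\}$. Then (19) gives $y'_0+y''_0\le-\kappa(1-\kappa)$. So every $\varepsilon$-equilibrium has $J_1\le\varepsilon-\kappa(1-\kappa)/2$. The two bounds on $J_1$ are incompatible when $\varepsilon<\kappa(1-\kappa)/4$. Thus (b) fails.

*Yet $(0,0)$ is individually rational.* Take $u_s=v_s=\mathbf 1_{\{N_{s-}\text{ even}\}}$. For $s\le1$ we have $X_s=y_s=0$. Also $W^j(s,0,i)\le0$, because the opponent can always arrange $\mathsf p=\mathsf q$.

For $s\ge1$, the constant pair $(1,1)$ is a saddle point of the game defining $W^j(s,\cdot,j)$. The pair $(0,0)$ is a saddle point of the game defining $W^j(s,\cdot,3-j)$. By (19), our controls give the payoff of the first pair when $N_s$ is even, and of the second when $N_s$ is odd. So $Y^j_s=W^j(\xi^j_s)$. Hence (3) holds for every $\varepsilon$, and (a) fails.

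## Appendix. Every pair of strategies has a unique outcome

This known fact [3] is needed to state the Theorem. We include a proof for completeness. Write $c=(u,v)$ and $\Theta(c)=(\alpha(v),\beta(u))$.

*Claim.* For each $c$ and each stopping time $\tau$, there is a stopping time $\bar\tau\ge\tau$, with $\bar\tau>\tau$ on $\{\tau<T\}$, such that $c'=c$ up to $\tau$ implies $\Theta(c')=\Theta(c)$ up to $\bar\tau$.

To see this, fix $k\ge1$. Let $v''$ equal $v$ up to $S_{k-1}(v)$ and $v'$ afterwards. By (N2), $\alpha(v'')=\alpha(v)$ up to $S_k(v)$. Also $v''=v'$ up to the stopping time equal to $T$ on $F=\{S_{k-1}(v)\le\tau\}$ and to $\tau$ elsewhere. By (N1), $\alpha(v'')=\alpha(v')$ on $F$. So $\alpha(v')=\alpha(v)$ up to the first $S_k(v)$ exceeding $\tau$, or up to $T$ if $\tau=T$. Argue likewise for $\beta$, and take the smaller of the two times. This proves the claim.

Call $(c,\tau)$ a *partial outcome* if $\Theta(c)=c$ up to $\tau$. Any $(c,t)$ is one. Two partial outcomes $(c,\tau)$ and $(c',\tau')$ agree up to $\tau\wedge\tau'$: apply the claim at the first time $c'$ departs from $c$. This gives uniqueness.

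By this consistency and (N1), countably many partial outcomes can be glued together. So there is one whose time $\tau$ is the essential supremum of all such times. By the claim, $(\Theta(c),\bar\tau)$ is also a partial outcome. Hence $\tau=T$. ∎
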